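\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, bm, url, enumitem}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator{\ev}{ev}

\title[Hom complexes with a fixed codomain]{Homotopy types of Hom complexes with a fixed codomain: aspherical or universal}
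\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
When $H$ is a cycle or a square-free graph, every connected component of every Hom complex $\mathrm{Hom}(G,H)$ is known to be aspherical.
We prove that, for an arbitrary graph $H$, the only alternative to this behavior is universality: if a single complex $\mathrm{Hom}(G_0,H)$ has a nonzero homotopy group in some degree $n\geq 2$, then every finite connected simplicial complex is homotopy equivalent to a connected component of $\mathrm{Hom}(G,H)$ for some graph $G$.
This applies to all simple graphs containing $K_4$, to all Kneser graphs of chromatic number at least four, and to almost all graphs.
The same dichotomy holds for all finite relational structures.
The main step is to show that a higher homotopy class of a finite poset $P$ forces monotone functionals on $P$-valued functions to act like point evaluations on a certain pair of values.
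\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:Introduction}
All graphs in this paper are finite and undirected. Loops are permitted, and a graph without loops is called \emph{simple}.
The \emph{Hom complex} $\Hom(G,H)$ of graphs $G$ and $H$ \cite{BaKo06} assembles the homomorphisms $G\to H$ into a space, in which one moves by changing the image of one vertex at a time.
These spaces grew out of Lov\'asz's proof of Kneser's conjecture \cite{Lov78}, and they are also the solution spaces studied in homomorphism reconfiguration \cite{Wro20,LNS20}.

We ask which homotopy types occur when the codomain $H$ is fixed and $G$ varies.
Extending a theorem of \v{C}uki\'c and Kozlov \cite{CuKo06}, Fujii, Iwamasa, Kimura, Nozaki, and Suzuki \cite{FIKNS} showed that if $H$ is a cycle and $G$ is connected, then each connected component of $\Hom(G,H)$ is homotopy equivalent to a point or a circle.
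Fujii, Kimura, and Nozaki \cite{FKN} and Matsushita \cite{Mat} then treated all square-free $H$.
The central step in these papers is to prove that the components are \emph{aspherical}, i.e., that their homotopy groups vanish in all degrees $n\geq 2$.
This property fails for many codomains; for instance, $\Hom(K_2,K_4)$ is a $2$-sphere.
Our main result answers the question for every codomain for which it fails.

\begin{theorem}
\label{thm:main}
Every graph $H$ satisfies exactly one of the following.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item For every graph $G$, all connected components of $\Hom(G,H)$ are aspherical.
\item Every finite connected simplicial complex is homotopy equivalent to a connected component of $\Hom(G,H)$ for some connected graph $G$.
\end{enumerate}
Moreover, if $G_0$ is a connected graph such that $\Hom(G_0,H)$ has a non-aspherical component, then the graphs $G$ in \emph{(2)} can be chosen to admit a homomorphism to $G_0$.
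\end{theorem}

We call $H$ \emph{universal} in case (2).
One nonzero class, in any degree $n\geq2$ and of any order, is thus enough to produce all finite homotopy types.
In particular, there is no $H$ for which the components are always wedges of spheres without being always aspherical.
Since a finite aspherical complex has a torsion-free fundamental group \cite[Proposition~2.45]{Hat02}, we also obtain the following.

\begin{corollary}
For a graph $H$, the following statements about the connected components of the complexes $\Hom(G,H)$, with $G$ ranging over all graphs, are equivalent.
\begin{enumerate}[label=\emph{(\arabic*)}]
\item All of them are aspherical.
\item None of them is homotopy equivalent to $S^2$.
\item All of them have torsion-free fundamental groups.
\end{enumerate}
\end{corollary}

Taking $G_0=K_2$ gives many universal graphs. Recall that $\Z/2\Z$ acts on $\Hom(K_2,H)$ by exchanging the vertices of $K_2$.

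\begin{corollary}
\label{cor:examples}
A simple graph $H$ is universal if there is an equivariant map from the antipodal sphere $S^2$ to $\Hom(K_2,H)$.
In particular, every simple graph containing $K_4$ is universal, and so are almost all simple graphs.
The Kneser graph of $k$-subsets of an $m$-set, where $m\geq 2k$, is universal if and only if $m\geq 2k+2$.
\end{corollary}

We deduce Theorem~\ref{thm:main} from a statement about posets, which applies equally to the solution spaces of all finite-domain constraint satisfaction problems (Remark~\ref{rem:structures}).
Write $P^Q$ for the poset of monotone maps $Q\to P$.

\begin{theorem}
\label{thm:poset}
Let $P$ be a finite connected poset which is not aspherical, and let $\K$ be a finite connected simplicial complex.
Then there is a finite connected poset $Q$ such that the order complex of some connected component of $P^Q$ is homotopy equivalent to $\K$.
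\end{theorem}

The proof is a study of \emph{functionals}: monotone rules which assign an element of $P$ to each $P$-valued step map on a cube, and which assign $p$ to the constant map $p$.
We find two elements $a<c$ of $P$ such that, on maps with values in $\{a,c\}$, every functional behaves like the evaluation at some point (Theorem~\ref{thm:localization}).
To see where higher homotopy enters, consider the walks in $P$ up to repetition of terms, with their natural order.
The usual path space of $P$ has the homotopy groups of $P$, but the poset of walks has the higher homotopy groups of $P\times P$ (Proposition~\ref{prop:walks}).
A functional therefore splits a homotopy class into two summands, one for each side of a wall in the cube.
Using the finiteness of $P$, we show that a suitable class always lies entirely on one side, and that the sides selected for different walls determine a point.
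Once this is known, $\K$ is realized by an explicit poset of pairs of functionals.

\subsection*{Related work}
Universality with a fixed \emph{domain} and a varying codomain was proved by Csorba \cite{Cso07} and Dochtermann \cite{Doc09}.
There the codomain is built from the complex to be realized.
Matsushita \cite{Mat} contrasts these results with the restrictions imposed by a fixed square-free codomain.

The closest earlier results are the topological dichotomies of Schnider and Weber \cite{ScWe24} for Boolean constraints and of Meyer \cite{Mey} for simplicial complexes and general finite domains; see also Meyer and Opr\v{s}al \cite{MeOp25}.
These concern \emph{projections} of solution spaces onto a subset of the variables, and their dividing line is the contractibility of components.
Projection can change the homotopy type completely: $3$-coloring is universal in that sense, although $K_3$ falls under case (1) of Theorem~\ref{thm:main} by \cite{FIKNS}.
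For solution spaces themselves, \cite{ScWe24} proves universality for certain classes of CNF formulas.
Theorem~\ref{thm:main} involves neither projections nor prescribed values.
On the algorithmic side, Lee, Noel, and Siggers \cite{LNS20} build Boolean gadgets in certain triangulations and quadrangulations of $S^2$ from their local structure; we make no assumption on local structure.

Two of our techniques have familiar sources.
Passing to a retract of minimal size, on which comparable self-maps have to coincide, is in the tradition of Stong \cite{Sto66} and Corominas \cite{Cor90}; related arguments appear in \cite{LaZa05,MeOp25}.
Functionals are local analogues of polymorphisms, and our poset $Q$ is modeled on the standard instance whose solutions are the polymorphisms of a structure (see \cite{Jea98}).

\subsection*{Outline of the paper}
Section~\ref{sec:Preliminaries} collects background material and relates Hom complexes to posets of monotone maps.
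In Section~\ref{sec:Walks}, we construct the poset of walks and select a homotopy class $\sigma$.
Section~\ref{sec:Null} gives a criterion for a map to be null-homotopic.
We apply it in Section~\ref{sec:Localization} to find the pair $a<c$ and to localize functionals.
Section~\ref{sec:Realizing} realizes a given homotopy type and completes the proofs.

\section{Preliminaries}
\label{sec:Preliminaries}

The geometric realization of the order complex of a poset $P$ is denoted by $|P|$, and the homotopy type of $P$ means that of $|P|$.
We also regard $P$ as a topological space whose open sets are the up-sets.
Monotone maps are then continuous, and connected components are open and path-connected.
There is a natural weak homotopy equivalence $|P|\to P$ \cite{McC66}, so either space can be used to compute homotopy groups.
Products and sets of maps are ordered pointwise.
Comparable monotone maps are homotopic.
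A map into a subposet of a finite product of finite posets is continuous if and only if its coordinates are.

We use the following three theorems.
\begin{itemize}
\item (Stong \cite{Sto66}) Every finite poset $P'$ has a monotone retraction onto a subposet $P$, called a \emph{core}, such that the retraction is joined to $\id_{P'}$ by a sequence of successively comparable monotone maps, and $\id_P$ is an isolated point of $P^P$.
\item (Quillen's Theorem B \cite{Qui73}) Let $g\colon X\to Y$ be a monotone map, and put $X_y=\{\,x\mid g(x)\leq y\,\}$. If $X_y\hookrightarrow X_{y'}$ is a homotopy equivalence whenever $y\leq y'$, then for $g(x)=y$ there is a long exact sequence
\[
\cdots\to\pi_n(X_y,x)\to\pi_n(X,x)\xrightarrow{g_*}\pi_n(Y,y)\to\pi_{n-1}(X_y,x)\to\cdots.
\]
\item (The nerve theorem \cite[Theorem~10.6]{Bjo95}) If a simplicial complex is covered by finitely many subcomplexes, all of whose nonempty intersections are contractible, then it is homotopy equivalent to the nerve of the cover.
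\end{itemize}

A \emph{multihomomorphism} from $G$ to $H$ assigns a nonempty set $\eta(v)\subseteq V(H)$ to each $v\in V(G)$, in such a way that every element of $\eta(u)$ is adjacent to every element of $\eta(v)$ whenever $u$ and $v$ are adjacent.
We identify $\Hom(G,H)$ with its face poset, which consists of the multihomomorphisms ordered by inclusion.

\begin{proposition}
\label{prop:transfer}
Let $G_0$ be a connected graph with an edge and $Q$ a finite connected poset.
Then there is a connected graph $G$, admitting a homomorphism to $G_0$, such that $\Hom(G,H)\simeq\Hom(G_0,H)^Q$ for every graph $H$.
\end{proposition}
\begin{proof}
Put $V(G)=Q\times V(G_0)$. Join $(q,u)$ and $(q',v)$ if $u$ and $v$ are adjacent and $q$ and $q'$ have a common upper bound.
This graph is connected and projects to $G_0$.
Given $\eta\in\Hom(G,H)$, put $\eta^+(q,v)=\bigcup_{q'\leq q}\eta(q',v)$.
Then $\eta\mapsto\eta^+$ is a monotone idempotent self-map of $\Hom(G,H)$ with $\eta\leq\eta^+$, and hence is a homotopy equivalence onto its image.
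The image consists exactly of the monotone maps $q\mapsto\eta(q,-)$ from $Q$ to $\Hom(G_0,H)$.
\end{proof}

Let $I_N$ be the face poset of $[0,1]$ subdivided into $N$ equal intervals.
We label its elements $0,1,\dots,2N$ from left to right, so that the even labels are minimal and the odd labels are maximal.
Then $I_N^d$ is the face poset of a cubical subdivision of $[0,1]^d$.
A monotone map $I_N^d\to P$ is the same as a continuous map $[0,1]^d\to P$ which is constant on each open cell.
A \emph{step map} is a map $[0,1]^d\to P$ of this form for some $N$.
We use the same terms for other boxes with integer corners.

\begin{lemma}
\label{lem:approx}
Let $P$ be a finite poset and $g\colon[0,1]^d\to|P|$ a continuous map.
For each $x\in|P|$, choose an element $\nu(x)\in P$ at which $x$ has its largest barycentric coordinate.
For all large $N$, the formula
\[
g_N(C)=\max\{\,\nu(g(v))\mid\text{$v$ is a vertex of the cell $C$}\,\}
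\]
defines a monotone map $g_N\colon I_N^d\to P$.
The map $|g_N|$ is homotopic to $g$, relative to all closed cells which $g$ sends to a single element of $P$.
\end{lemma}
\begin{proof}
The coordinate of $g(v)$ at $\nu(g(v))$ is at least $1/\#P$.
By uniform continuity, for large $N$ the same coordinate of $g(x)$ is positive for every $x$ in a closed cell containing $v$.
Hence the maximum is taken over a chain, and $g(x)$ and $|g_N|(x)$ always lie in a common simplex.
The straight-line homotopy has the required property.
\end{proof}

Finally, we fix a nonprincipal ultrafilter on the positive integers, and write $\lim_i$ for the limit along it of a sequence in a finite set.
For a function $F$ of tuples $\bm i=(i_1<\dots<i_m)$ with values in a finite poset, put
\[
\lim_{\bm i}F(\bm i)=\lim_{i_1}\cdots\lim_{i_m}F(i_1,\dots,i_m).
\]
These limits preserve inequalities, and a variable on which $F$ does not depend can be omitted.

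\section{Construction of the poset of walks}
\label{sec:Walks}
From now until the end of Section~\ref{sec:Localization}, we fix a finite connected poset $P$, an element $b\in P$, and an integer $n\geq2$ such that $\pi=\pi_n(P,b)$ is nonzero.

\begin{definition}
A \emph{walk} of length $m\geq0$ in a poset $X$ is a sequence $w=(w_0,\dots,w_m)$ whose consecutive terms are comparable (possibly equal).
A \emph{slowdown} of $w$ is obtained by repeating some of its terms.
We write $w\leq w'$ if $w$ and $w'$ have slowdowns of the same length, the first of which is termwise below the second.
This relation is transitive, because two slowdowns of a walk have a common slowdown.
We denote by $\W(X)$ the poset obtained by identifying $w$ and $w'$ whenever $w\leq w'\leq w$.
\end{definition}

A function on walks induces a monotone map on $\W(X)$ as soon as it is invariant under slowdowns and preserves the termwise order.
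For example, the first term $\src(w)$, the last term $\tgt(w)$, the reverse $\overline w$, and the concatenation of composable walks are monotone.
We write $\epsilon_p$ for the walk $(p)$, or just $\epsilon$ when $p$ is determined by the context.
The prefix $(w_0,\dots,w_j)$ is denoted by $w|_j$.
Note that $w|_j$ and $w|_{j+1}$ are comparable in $\W(X)$.

\begin{lemma}
\label{lem:monoid}
Let $M$ be a poset with a monoid structure whose multiplication is monotone.
Then $\pi_k(M,1)=0$ for all $k\geq1$.
\end{lemma}
\begin{proof}
First let $k=1$. A loop at $1$ is represented by a monotone map $\lambda\colon I_N\to M$ with $\lambda(0)=\lambda(2N)=1$.
Define $\mu_m\colon I_N^m\to M$ by $\mu_m(x_1,\dots,x_m)=\lambda(x_1)\cdots\lambda(x_m)$, so that
\[
\mu_N(0,x)=\mu_{N-1}(x)=\mu_N(x,2N)\qquad\text{for all }x\in I_N^{N-1}.
\]
Put $u=(2,4,\dots,2N-2)$. We compare two paths from $(0,u)$ to $(u,2N)$ in the cube $|I_N^N|$.
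The first is
\[
(0,u)\leq(1,3,\dots,2N-1)\geq(u,2N).
\]
Its image under $\mu_N$ goes along a single edge and back, so it is null-homotopic.
For the second, choose a path $\beta$ from $u$ to the origin in $|I_N^{N-1}|$.
Follow $(0,\beta)$, move the last coordinate from $0$ to $2N$, and then follow $(\beta,2N)$ backwards.
The image of this path is a conjugate of $\lambda$. Hence $\lambda$ is null-homotopic.

For general $k$, represent a class by a monotone map $g\colon I_N^k\to M$ sending the boundary to $1$ (Lemma~\ref{lem:approx}).
The monotone maps $I_N^{k-1}\to M$ sending the boundary to $1$ form a monoid $M'$ with monotone multiplication, and $g$ is a loop in $M'$ at its unit.
This loop is null-homotopic, and the evaluation map $|M'|\times|I_N^{k-1}|\to|M|$ then gives a null-homotopy of $g$ relative to the boundary.
\end{proof}

Let $\W_b\subseteq\W(P)$ be the subposet of walks starting at $b$.

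\begin{proposition}
\label{prop:walks}
The maps $(\src,\tgt)$ and $\tgt$ induce isomorphisms $\pi_n(\W(P),\epsilon_b)\cong\pi\times\pi$ and $\pi_n(\W_b,\epsilon_b)\cong\pi$, respectively.
\end{proposition}
\begin{proof}
Let $\W(p,q)$ be the poset of walks from $p$ to $q$.
The poset of walks $w$ with $\src(w)\leq p$ and $\tgt(w)\leq q$ deformation retracts onto $\W(p,q)$ by $w\mapsto(p,w,q)\geq w$.
For $(p,q)\leq(p',q')$, the map $\W(p,q)\to\W(p',q')$ given by $w\mapsto(p',w,q')$ is a homotopy equivalence: its two composites with $w'\mapsto(p,w',q)$ are comparable to the identities.
Therefore Quillen's Theorem B applies to $(\src,\tgt)$, and the fiber over $(b,b)$ is the monoid $\W(b,b)$.
As $n\geq2$, Lemma~\ref{lem:monoid} gives the first isomorphism.
The second follows in the same way, with $p=p'=b$ throughout.
\end{proof}

\begin{definition}
A \emph{mean} is a monotone map $\theta\colon\W(P)\to P$ with $\theta(\epsilon_p)=p$ for all $p\in P$.
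By Proposition~\ref{prop:walks}, it induces a homomorphism $\theta_*\colon\pi\times\pi\to\pi$.
We define $\chi_\theta\colon\pi\to\pi$ by $\chi_\theta(\alpha)=\theta_*(0,\alpha)$.
\end{definition}

\begin{example}
The maps $\src$ and $\tgt$ are means, with $\chi_{\src}=0$ and $\chi_{\tgt}=\id$.
If $P=P_1\times P_2$, then we obtain a mean $\theta$ by using $\tgt$ in the first factor and $\src$ in the second, and $\chi_\theta$ is the projection onto the first summand of $\pi$.
So a mean can split a class nontrivially, and we shall have to choose our class with care.
\end{example}

Given means $\theta$ and $\theta'$, define means $\overline\theta$ and $\theta*\theta'$ by
\[
\overline\theta(w)=\theta(\overline w)\qquad\text{and}\qquad(\theta*\theta')(w)=\theta\bigl(\theta'(w|_0),\dots,\theta'(w|_m)\bigr),
\]
where $m$ is the length of $w$.

\begin{lemma}
\label{lem:chi}
We have $\chi_\theta+\chi_{\overline\theta}=\id$ and $\chi_{\theta*\theta'}=\chi_\theta\circ\chi_{\theta'}$.
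\end{lemma}
\begin{proof}
The map $p\mapsto\epsilon_p$ induces the diagonal $\pi\to\pi\times\pi$, and reversal exchanges the two factors. This gives the first identity.
The self-map $w\mapsto\bigl(\theta'(w|_0),\dots,\theta'(w|_m)\bigr)$ of $\W(P)$ sends $w$ to a walk from $\src(w)$ to $\theta'(w)$. Hence it sends $(0,\alpha)$ to $(0,\chi_{\theta'}(\alpha))$, which gives the second.
\end{proof}

We now make the means act on a finite set.
By Proposition~\ref{prop:walks} and compactness, there is an integer $L$ with the following property.
If $D\subseteq\W_b$ is the finite subposet represented by the walks of length at most $L$, with base point $o=\epsilon_b$, then some based map $h\colon S^n\to|D|$ satisfies $\tgt_*[h]\neq0$.
Fix $D$ and $h$.

For $x\in D$ represented by a walk $w$ of length $m\leq L$, put $\gamma_x=(w|_0,\dots,w|_m)$.
This is a walk in $D$ from $o$ to $x$.
Termwise comparable walks have comparable prefixes, so $x\mapsto\gamma_x$ is a well-defined monotone map $D\to\W(D)$, and $\gamma_o=\epsilon_o$.
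Each mean $\theta$ therefore gives a monotone map
\[
\theta^\sharp\colon P^D\to P^D,\qquad\theta^\sharp(T)(x)=\theta(T\gamma_x),
\]
where $T$ is applied to $\gamma_x$ termwise. It preserves the value $\ev(T)=T(o)$.

If $\ev(T)=b$, write $[T]=T_*[h]\in\pi$.
The map $x\mapsto T\gamma_x$ sends $[h]$ to $(0,[T])$, and so
\begin{equation}
\label{eqn:sharp}
[\theta^\sharp(T)]=\chi_\theta([T]).
\end{equation}
Call $T$ \emph{essential} if $\ev(T)=b$ and $[T]\neq0$; for example, $\tgt\colon D\to P$ is essential.
Choose an essential $T_0$ from which the smallest number of essential maps can be reached by composites of maps $\theta^\sharp$, and put
\[
\sigma=[T_0]\neq0.
\]

\begin{lemma}
\label{lem:return}
If $\chi_\theta(\sigma)\neq0$, then there is a monotone map $R\colon P^D\to P^D$ with $\ev\circ R=\ev$ and $R(\theta^\sharp(T_0))=T_0$.
\end{lemma}
\begin{proof}
By \eqref{eqn:sharp}, $\theta^\sharp(T_0)$ is essential.
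The essential maps reachable from it are reachable from $T_0$, so by minimality they include $T_0$.
\end{proof}

\section{A criterion for null-homotopy}
\label{sec:Null}

Our aim in this section is to show that a sphere in $P$ is null-homotopic if the map $T_0$ can be carried along with it on each member of a suitable cover.

\begin{definition}
Let $\Lambda$ be a compact metric space with a base point $\lambda_0$.
A cover of $\Lambda$ by closed sets $K_1,\dots,K_k$ is \emph{admissible} if $K_i\cap K_j$ is connected and contains $\lambda_0$ for all $i$ and $j$, including $i=j$.
\end{definition}

\begin{definition}
Let $\T$ be a finite connected poset with a monotone map $\ev\colon\T\to P$, and let $\T^{(k)}$ be the poset of tuples $(T_1,\dots,T_k)$ with $\ev(T_1)=\dots=\ev(T_k)$.
\begin{enumerate}[label={(\arabic*)}]
\item A \emph{transport over} $\psi\in P^{\T}$ is a monotone map $B\colon\T^{(2)}\to\T$ with $\ev(B(T,T'))=\psi(T)$. It is \emph{trivial} if $\psi=\ev$ and $B(T,T')$ depends only on $T'$.
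\item Consider the poset of $k$-tuples of transports lying over a common element of $P^\T$, which may vary with the tuple. A tuple is \emph{tame} if its connected component in this poset contains a tuple of trivial transports.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:collapse}
Let $K_1,\dots,K_k$ be an admissible cover of $\Lambda$ and $\psi\colon\Lambda\to P^\T$ a continuous map.
Suppose that for each $i$ we have a transport $B_i(\lambda)$ over $\psi(\lambda)$, depending continuously on $\lambda$ in an open neighborhood $U_i$ of $K_i$.
If $\bigl(B_1(\lambda_0),\dots,B_k(\lambda_0)\bigr)$ is tame, then $\lambda\mapsto\psi(\lambda)(T)$ is null-homotopic for every $T\in\T$.
\end{lemma}

The transports are not required to agree on the overlaps.
The proof makes the data constant near $K_1$, after which $K_1$ can be merged with $K_2$.

\begin{proof}
Let $\G$ be the finite poset of monotone self-maps of $\T^{(k)}$ of the form
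\[
g(T_1,\dots,T_k)=\bigl(g^1(T_1),\,g^2(T_1,T_2),\dots,g^k(T_1,T_k)\bigr).
\]
It is a monoid under composition, and $g^2,\dots,g^k$ are transports over $\ev\circ g^1$.
Conversely, transports $B_1,\dots,B_k$ over a common map define an element $\langle B_1,\dots,B_k\rangle$ of $\G$, with $g^1(T)=B_1(T,T)$ and $g^j=B_j$ for $j\geq2$.
Call $g$ trivial if $\ev\circ g^1=\ev$ and each $g^j$ depends only on $T_j$.
Trivial elements are closed under composition, so the union $\G_0$ of the connected components containing them is a submonoid.

Choose an element of $\G_0$ whose image is as small as possible, and let $e$ be its idempotent power.
For each $g\in\G_0$, the map $ege$ restricts to an automorphism of the image of $e$, and is determined by this restriction.
Comparable automorphisms $\alpha\leq\beta$ of a finite poset are equal, because $\beta\alpha^{-1}\geq\id$ has finite order.
Hence
\begin{equation}
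\label{eqn:constant}
\text{$g\mapsto ege$ is constant on each connected component of $\G_0$.}
\end{equation}

Take a path $(e_t)_{t\in[0,1]}$ in $\G_0$ from a trivial element $e_0$ to $e_1=e$.
Take also a continuous function $\kappa\colon\Lambda\to[0,1]$ which equals $1$ near $K_1$ and whose closed support $C$ lies in $U_1$.
For $\lambda\in U_1\cap U_j$, let $g_{j,\lambda}\in\G$ be obtained from $\langle B_1(\lambda),\dots,B_1(\lambda)\rangle$ by putting $B_j(\lambda)$ in the $j$-th place.
Define
\[
\psi'(\lambda)=\begin{cases}
\ev\circ(e_{\kappa(\lambda)}\,g_{1,\lambda}\,e)^1&\text{if $\lambda\in U_1$,}\\
\psi(\lambda)\circ e^1&\text{if $\lambda\notin C$,}
\end{cases}
\qquad
B'_j(\lambda)=\begin{cases}
(e_{\kappa(\lambda)}\,g_{j,\lambda}\,e)^j&\text{if $\lambda\in U_1\cap U_j$,}\\
e_0^j\circ B_j(\lambda)\circ(e^1,e^j)&\text{if $\lambda\in U_j\setminus C$,}
\end{cases}
\]
for $2\leq j\leq k$, where $e_0^j$ is regarded as a function of one variable.
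The two cases agree where $\kappa=0$, since $e_0$ is trivial.
Thus $\psi'$ and $B_j'$ are continuous, and $B'_j(\lambda)$ is a transport over $\psi'(\lambda)$.
Scaling $\kappa$ down to $0$ gives a homotopy from $\psi'(-)(T)$ to $\psi(-)(e^1(T))$.
The latter map is homotopic to $\psi(-)(T)$ because $\T$ is connected.
So it suffices to prove the assertion for $\psi'$.

By tameness, $g_{j,\lambda_0}\in\G_0$.
As $K_1\cap K_j$ is connected, $g_{j,\lambda}$ lies in the same connected component of $\G_0$ for all $\lambda$ near $K_1\cap K_j$.
By \eqref{eqn:constant}, $\psi'$ is constant near $K_1$, and $B'_j$ is constant near $K_1\cap K_j$.
If $k=1$, then $K_1=\Lambda$ and we are done.

Suppose $k\geq2$.
For small $\delta>0$, the open $\delta$-neighborhoods of $K_1$ and $K_2$ meet only where $B_2'$ equals $B_2'(\lambda_0)$.
Using the constant $B_2'(\lambda_0)$ on the first and $B_2'$ on the second, we obtain a continuous family of transports over $\psi'$ near $K_1\cup K_2$.
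The cover $K_1\cup K_2,K_3,\dots,K_k$ is admissible.
The transports $B'_2(\lambda_0),\dots,B'_k(\lambda_0)$ are the last $k-1$ entries of $e\langle B_1(\lambda_0),\dots,B_k(\lambda_0)\rangle e\in\G_0$, so they form a tame tuple.
The assertion now follows by induction on $k$.
\end{proof}

We apply the lemma through the following proposition.
Let $E$ be the poset of pairs $(T,w)\in P^D\times\W(P)$ with $\ev(T)=\src(w)$.

\begin{proposition}
\label{prop:criterion}
Let $K_1,\dots,K_k$ be an admissible cover of $\Lambda$, and let $\psi\colon\Lambda\times P^D\to P$ be a function.
Suppose that for each $i$ there are an open set $U_i\supseteq K_i$ and a function $\Theta_i\colon U_i\times E\to P$, continuous in the first variable and monotone in the second, such that
\begin{enumerate}[label=\emph{(\arabic*)}]
\item $\Theta_i(\lambda,T,\epsilon)=\psi(\lambda,T)$, and
\item $\Theta_i(\lambda_0,T,w)=\theta_i(w)$, where $\theta_i$ is a mean with $\chi_{\theta_i}(\sigma)\neq0$.
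\end{enumerate}
Then $\psi(-,T_0)\colon\Lambda\to P$ is null-homotopic.
\end{proposition}
\begin{proof}
Let $\T$ be the connected component of $T_0$ in $P^D$, and let $R_i$ be given by Lemma~\ref{lem:return} for $\theta_i$.
For $(T,T')\in\T^{(2)}$, put
\[
B_i(\lambda)(T,T')=R_i\bigl(x\mapsto\Theta_i(\lambda,T,T'\gamma_x)\bigr)\in P^D.
\]
Its value at $o$ is $\psi(\lambda,T)$ by (1).
By (2), we have $B_i(\lambda_0)(T,T')=R_i(\theta_i^\sharp(T'))$, which lies in $\T$ because $R_i\theta_i^\sharp$ fixes $T_0$.
Since $K_i$ is connected, $B_i(\lambda)$ takes values in $\T$ for all $\lambda$ near $K_i$.
We have thus obtained transports which are trivial at $\lambda_0$, and Lemma~\ref{lem:collapse} applies.
\end{proof}

\begin{corollary}
\label{cor:two-slots}
Let $\Theta$ be a monotone map from $\{\,(w,w')\in\W(P)^2\mid\tgt(w)=\src(w')\,\}$ to $P$ such that $\theta=\Theta(-,\epsilon)$ and $\theta'=\Theta(\epsilon,-)$ are means.
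If $\chi_{\theta'}(\sigma)\neq0$, then $\chi_{\overline\theta}(\sigma)=0$.
\end{corollary}
\begin{proof}
Regard $h$ as a map $S^n\to D$.
Apply Proposition~\ref{prop:criterion} with $k=1$, $\Lambda=S^n$, and $\Theta_1(\lambda,T,w)=\Theta\bigl(\overline{T\gamma_{h(\lambda)}},w\bigr)$.
The resulting null-homotopic map is $\overline\theta^{\,\sharp}(T_0)\circ h$, whose class is $\chi_{\overline\theta}(\sigma)$ by \eqref{eqn:sharp}.
\end{proof}

We say that a mean $\theta$ is \emph{positive} if $\chi_\theta(\sigma)=\sigma$.

\begin{corollary}
\label{cor:positive}
For every mean $\theta$, exactly one of $\theta$ and $\overline\theta$ is positive.
Positive means are closed under $*$ and under pointwise limits along the ultrafilter.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:two-slots} to the map which concatenates two walks and then applies $\theta$.
It shows that one of $\chi_\theta(\sigma)$ and $\chi_{\overline\theta}(\sigma)$ vanishes.
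The first assertion and closure under $*$ now follow from Lemma~\ref{lem:chi}.
By \eqref{eqn:sharp}, positivity depends only on the values of a mean at the finitely many walks $T_0\gamma_x$, which gives closure under limits.
\end{proof}

\section{Localization of functionals}
\label{sec:Localization}

We first show that the positivity of a mean can be read off from its value on a single walk of length one.

\begin{proposition}
\label{prop:pair}
There are elements $a<c$ of $P$ such that every positive mean $\theta$ satisfies $\theta(a,c)=c$ and $\theta(c,a)=a$.
Consequently, every other mean $\theta$ satisfies $\theta(a,c)=a$ and $\theta(c,a)=c$.
\end{proposition}
\begin{proof}
The second assertion follows from the first by Corollary~\ref{cor:positive}.

For $M\geq1$, let $W_M$ be the set of walks of length $M$ in $P$, ordered termwise and with no identifications.
Let $Y=Y_M$ be the finite poset of monotone maps $W_M\to P$ which send each constant walk to its value.
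Means act pointwise on walks in $Y$, by $\theta(y_0,\dots,y_m)(q)=\theta\bigl(y_0(q),\dots,y_m(q)\bigr)$.
The result lies in $Y$, and it lies in a given interval $[y,y']$ of $Y$ if the walk does.

Let $Z$ be $Y$ or an interval of $Y$.
A \emph{move} $y\to z$ in $Z$ consists of a positive mean $\theta$ and a walk $w$ in $Z$ ending at $y$ such that $z=\theta(w)$.
Write $J_Z(y)$ for the set of elements reachable from $y$ by sequences of moves in $Z$.
Appending $y'$ to $w$ shows the following.
\begin{equation}
\label{eqn:follow}
\text{If $y\to z$ and $y\leq y'\in Z$, then $y'\to z'$ for some $z'\geq z$; the same holds for the reverse order.}
\end{equation}

\emph{Step 1: two sets which are closed under moves.}
Let $Y^+$ consist of those $y\in Y$ for which there is a monotone map
\[
\Theta\colon\{\,(q,w)\in W_M\times\W(P)\mid q_M=\src(w)\,\}\to P
\]
such that $\Theta(q,\epsilon)=y(q)$, and such that restricting $q$ to be constant gives a positive mean $\theta_\Theta$ in the variable $w$.
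Let $Y^-$ consist of those $y$ for which $q\mapsto y(\overline q)$ lies in $Y^+$.
The element $q\mapsto q_M$ lies in $Y^+$, as witnessed by $\Theta(q,w)=\tgt(w)$. Hence $q\mapsto q_0$ lies in $Y^-$.
These two elements are joined by a walk in $Y$, which alternates between the maps $q\mapsto q_j$ and $q\mapsto\min\{q_j,q_{j+1}\}$.

Suppose that $\Theta$ witnesses $y_m\in Y^+$, and that $z=\theta(y_0,\dots,y_m)$ with $\theta$ positive.
For $w$ of length $l$, put
\[
\widetilde\Theta(q,w)=\theta\bigl(y_0(q),\dots,y_m(q),\Theta(q,w|_1),\dots,\Theta(q,w|_l)\bigr).
\]
Then $\widetilde\Theta$ is monotone, $\widetilde\Theta(q,\epsilon)=z(q)$, and $\theta_{\widetilde\Theta}=\theta*\theta_\Theta$ is positive.
So $Y^+$ is closed under moves, and by symmetry so is $Y^-$.

\emph{Step 2: $Y^+$ and $Y^-$ are disjoint for some $M$.}
Otherwise, choose $y_M\in Y_M^+\cap Y_M^-$ for every $M$, with witnesses $\Theta_M$ for $y_M$ and $\Theta'_M$ for $q\mapsto y_M(\overline q)$.
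For a walk $w$ of length $m$ and integers $1\leq i_1<\dots<i_m\leq M$, let $w[\bm i;M]\in W_M$ be the slowdown which takes the $j$-th step of $w$ at time $i_j$.
Define
\[
\Theta(w,w')=\lim_{\bm i}\lim_M\Theta_M\bigl(w[\bm i;M],w'\bigr),\qquad
\Theta'(\overline w,w')=\lim_{\bm i}\lim_M\Theta'_M\bigl(\overline{w[\bm i;M]},w'\bigr).
\]
Repeating a term of $w$ only introduces a variable $i_j$ on which nothing depends.
So $\Theta$ and $\Theta'$ are monotone maps on pairs of composable elements of $\W(P)$.
The means $\Theta(\epsilon,-)$ and $\Theta'(\epsilon,-)$ are limits of positive means, and hence are positive.
If we put $\theta=\Theta(-,\epsilon)$, then $\Theta'(-,\epsilon)=\overline\theta$.
Corollary~\ref{cor:two-slots} now gives $\chi_{\overline\theta}(\sigma)=\chi_\theta(\sigma)=0$, contradicting Lemma~\ref{lem:chi}.

\emph{Step 3: passing to an interval.}
Fix $M$ as in Step 2.
Call $y$ \emph{recurrent} if $J_Y(z)=J_Y(y)$ for all $z\in J_Y(y)$.
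As $Y$ is finite, a recurrent element is reachable from every element, and moves preserve recurrence.
By \eqref{eqn:follow}, a move of one term of a walk can be accompanied by moves of all other terms so that the result is again a walk.
Hence there is a walk from $Y^-$ to $Y^+$ consisting of recurrent elements.
For recurrent elements the sets $J_Y$ are equal or disjoint, and they differ at the two ends of this walk.
So they are disjoint for some two consecutive terms.

In particular, there is an interval $Z=[y,y']$ with $J_Z(y)\cap J_Z(y')=\emptyset$. Choose one with as few elements as possible.
Suppose that $y\to z$ in $Z$, and take $y'\to z'\geq z$ as in \eqref{eqn:follow}.
The interval $[z,z']\subseteq Z$ has the same disjointness property, so $z=y$.
Similarly, every move in $Z$ from $y'$ ends at $y'$.
Thus $\theta(y',y)=y$ and $\theta(y,y')=y'$ for all positive $\theta$.
As $y<y'$, some $q\in W_M$ satisfies $y(q)<y'(q)$, and we take $a=y(q)$ and $c=y'(q)$.
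\end{proof}

We fix such a pair $a<c$.

\begin{definition}
A \emph{functional} on $[0,1]^d$ is a monotone map from the poset of all step maps $[0,1]^d\to P$ to $P$ which sends each constant map to its value.
A \emph{block} is a nonempty union of closed cells of the subdivision $I_N^d$, for some $N$.
For a block $A$, let $f_A$ be the step map with value $a$ on $A$ and value $c$ elsewhere.
\end{definition}

In what follows, interiors and neighborhoods are taken in $[0,1]^d$.

\begin{theorem}
\label{thm:localization}
For every functional $\Phi$ on $[0,1]^d$, there is a point $\ell\in[0,1]^d$ such that, for every block $A$, we have $\Phi(f_A)=a$ if $\ell$ is in the interior of $A$, and $\Phi(f_A)=c$ if $\ell\notin A$.
\end{theorem}

To prepare for the proof, we fix $\Phi$ and extract means from it.
Let $d_A$ be the distance from a block $A$ in the maximum norm.
For rational $\delta>0$, the set $A^\delta=\{d_A\leq\delta\}$ is a block.
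Put $t_i=\delta i/(i+1)$.
Given a walk $w$ of length $m$ and a tuple $\bm i$, let $w\langle\bm i\rangle\colon[0,\infty)\to P$ start with the value $w_0$ and change from $w_{j-1}$ to $w_j$ at $t_{i_j}$, taking the smaller of the two values at that point.
Then $w\langle\bm i\rangle\circ d_A$ is a step map, and
\[
\theta_{A,\delta}(w)=\lim_{\bm i}\Phi\bigl(w\langle\bm i\rangle\circ d_A\bigr)
\]
defines a mean. Note that $\theta_{A,\delta}(a,c)=\lim_i\Phi(f_{A^{t_i}})$.

Call a block $A$ \emph{null} if $\Phi(f_{A^\delta})=c$ for some rational $\delta>0$.
In this case $A^{\delta/2}$ is null as well, and $\theta_{A,\delta}$ is positive by Proposition~\ref{prop:pair}.
If $A$ is not null, then no $\theta_{A,\delta}$ is positive.

\begin{lemma}
\label{lem:disjoint}
Let $A$ be a block which is not null.
Then $\Phi(f_{A^\delta})=a$ for every rational $\delta>0$, and every block disjoint from $A$ is null.
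\end{lemma}
\begin{proof}
By Proposition~\ref{prop:pair}, we have $\theta_{A,\delta}(a,c)=a$. So $a\leq\Phi(f_{A^\delta})\leq\Phi(f_{A^{t_i}})=a$ for some $i$.
Let $A'$ be a block disjoint from $A$, and choose $\delta$ less than half of their distance.
Then $f_{(A')^\delta}\geq(c,a)\langle i\rangle\circ d_A$ for every $i$.
Since $\theta_{A,\delta}(c,a)=c$, we get $\Phi(f_{(A')^\delta})=c$.
\end{proof}

\begin{lemma}
\label{lem:three}
The cube $[0,1]^d$ is not the union of three null blocks.
\end{lemma}
\begin{proof}
Suppose that null blocks $A_1,A_2,A_3$ cover the cube.
After enlarging them, we may assume that their interiors cover it.
Choose $\delta$ such that the three means $\theta_j=\theta_{A_j,\delta}$ are positive.

We construct a sphere of step maps, each of which is constant outside one of the three blocks.
Take a partition of unity $\varphi_1,\varphi_2,\varphi_3$ with $\varphi_j=0$ outside $A_j$, and unit vectors $v_1,v_2,v_3\in\R^n$ with sum $0$.
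Put $\rho(r)=\sum_j\varphi_j(r)v_j$.
Then $\lVert\rho(r)\rVert\leq1$ for all $r$, and $\rho(r)\cdot v_j=-1/2$ for $r\notin A_j$.
Identify $S^n$ with $\Lambda=\R^n\cup\{\infty\}$, with base point $\infty$.
After a homotopy, we may assume that $h(z)=o$ for $\lVert z\rVert\geq1/8$.
Apply Lemma~\ref{lem:approx} to
\[
[-2,2]^n\times[0,1]\times[0,1]^d\to|D|,\qquad(z,\tau,r)\mapsto h\bigl(z-\tau\rho(r)\bigr).
\]
If the subdivision is fine enough, the resulting step map $\mu$ into $D$ has the following properties.
\begin{enumerate}[label={(\roman*)}]
\item $\mu(z,\tau,r)=o$ if $\lVert z\rVert>3/2$. We extend $\mu$ by $o$ to all $z\in\Lambda$.
\item $\mu(z,0,r)$ does not depend on $r$, and as a function of $z$ it represents $[h]$.
\item $\mu(z,1,r)=o$ if $z\cdot v_j>-1/4$ and $r\notin A_j$, because then $\lVert z-\rho(r)\rVert>1/4$.
\end{enumerate}
Define $\psi(z,T)=\Phi\bigl(T\circ\mu(z,1,-)\bigr)$.
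Since $\Phi$ is monotone, $(z,\tau)\mapsto\Phi\bigl(T_0\circ\mu(z,\tau,-)\bigr)$ is continuous.
By (i) and (ii), this homotopy shows that $\psi(-,T_0)$ represents $\sigma$.

The sets $K_j=\{z\cdot v_j\geq0\}\cup\{\infty\}$ form an admissible cover of $\Lambda$, and
\[
U_j=\{z\cdot v_j>-1/4\}\cup\{\lVert z\rVert>3/2\}\cup\{\infty\}
\]
is an open neighborhood of $K_j$.
For $z\in U_j$ and $(T,w)\in E$, define $\Theta_j(z,T,w)=\lim_{\bm i}\Phi(F_{\bm i})$, where
\[
F_{\bm i}(r)=\begin{cases}
T(\mu(z,1,r))&\text{if $r\in A_j$,}\\
w\langle\bm i\rangle(d_{A_j}(r))&\text{otherwise.}
\end{cases}
\]
By (i) and (iii), both formulas give $\ev(T)=\src(w)$ where $0<d_{A_j}<t_1$. So $F_{\bm i}$ is continuous, and is a step map.
The function $\Theta_j$ is invariant under slowdowns of $w$ and monotone in $(T,w)$.
It is continuous in $z$, because $\mu(z,1,-)\leq\mu(z',1,-)$ for all $z'$ near $z$.
Finally, $\Theta_j(z,T,\epsilon)=\psi(z,T)$ and $\Theta_j(\infty,T,w)=\theta_j(w)$.
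Proposition~\ref{prop:criterion} gives $\sigma=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:localization}]
We claim that the union of two null blocks $A_1$ and $A_2$ is null.
Choose $\delta$ such that $A_1^\delta$ and $A_2^\delta$ are null, and let $A_3$ be the closure of the complement of their union.
By Lemma~\ref{lem:three}, $A_3$ is nonempty and is not null.
It is disjoint from $A_1\cup A_2$, so the claim follows from Lemma~\ref{lem:disjoint}.

The whole cube is not null. By compactness and the claim, some point $\ell$ has no null block as a neighborhood.
Let $A$ be a block and let $A'$ be a sufficiently small block which is a neighborhood of $\ell$.
If $\ell$ is in the interior of $A$, then $(A')^\delta\subseteq A$ for some $\delta$, and Lemma~\ref{lem:disjoint} gives $\Phi(f_A)=a$.
If $\ell\notin A$, then $A$ is disjoint from $A'$. So $A$ is null, and $\Phi(f_A)=c$.
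\end{proof}

\section{Realizing a given homotopy type}
\label{sec:Realizing}

Let $P$ be a finite connected poset which is not aspherical, and let $a<c$ be as in Section~\ref{sec:Localization}.
Let $\K$ be a simplicial complex with vertex set $\{1,\dots,d\}$; we count the empty set as a face.
For even $N$, consider the subposets
\[
X_N=\bigl\{\,x\in I_N^d\bigm|\{\,i\mid x_i\neq2N\,\}\in\K\,\bigr\}
\qquad\text{and}\qquad
X_N'=\{\,x\in I_N^d\mid\text{$x_i=0$ for some $i$}\,\}.
\]
They are the face posets of blocks $X$ and $X'$ which do not depend on $N$.
Let $f_i$ be the step map $f_A$ for $A=\{r_i\leq1/2\}$, or its restriction to $X_N$ or $X_N'$.
For a finite poset $V$, let $\mathcal F(V)$ be the poset of monotone maps $P^V\to P$ which send each constant map to its value.

\begin{lemma}
\label{lem:finite}
There is an even $N$ such that the following hold.
\begin{enumerate}[label=\emph{(\arabic*)}]
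\item For every $\Phi\in\mathcal F(X_N)$, we have $\{\,i\mid\Phi(f_i)=a\,\}\in\K$.
\item For every $\Phi'\in\mathcal F(X'_N)$, we have $\Phi'(f_i)=a$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Otherwise, one of the two statements fails for $N=m!$, for all $m$ in a member of the ultrafilter.
Suppose that this is (1), with counterexamples $\Phi_m$.
Every step map is defined on $I_{m!}^d$ for all large $m$, so $\Phi(f)=\lim_m\Phi_m(f|_X)$ is a functional on $[0,1]^d$. It also violates (1).
Let $\ell$ be the point given by Theorem~\ref{thm:localization}.
As $\Phi(f_X)=a$, we have $\ell\in X$.
Hence $\{\,i\mid\Phi(f_i)=a\,\}\subseteq\{\,i\mid\ell_i<1\,\}\in\K$, a contradiction.

If (2) fails, then we obtain in the same way a functional $\Phi'$ violating (2) whose point $\ell$ lies in $X'$.
Then $\ell_i=0$ for some $i$, and so $\Phi'(f_i)=a$, again a contradiction.
\end{proof}

Fix such an $N$, and define
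\[
\mathcal Z=\{\,(\Phi,\Phi')\in\mathcal F(X_N)\times\mathcal F(X'_N)\mid\text{$\Phi(f_i)\leq\Phi'(f_i)$ for all $i$}\,\}.
\]

\begin{proposition}
\label{prop:nerve}
The poset $\mathcal Z$ is homotopy equivalent to $\K$.
\end{proposition}
\begin{proof}
All values $\Phi(f_i)$ and $\Phi'(f_i)$ lie between $a$ and $c$.
So the sets $\mathcal Z_i=\{\Phi'(f_i)=a\}$ are down-sets of $\mathcal Z$.
They cover $\mathcal Z$ by Lemma~\ref{lem:finite}~(2), and hence their order complexes cover $|\mathcal Z|$.
For nonempty $J\subseteq\{1,\dots,d\}$, put $\mathcal Z_J=\bigcap_{i\in J}\mathcal Z_i$.
If $J\notin\K$, then $\mathcal Z_J$ is empty by Lemma~\ref{lem:finite}~(1).
By the nerve theorem, it remains to show that $\mathcal Z_J$ is contractible for $J\in\K$.

Let $x^J\in X_N\cap X_N'$ have the label $0$ in the coordinates in $J$ and the label $2N$ in the others.
The pair of evaluations at $x^J$ lies in $\mathcal Z_J$, and we contract $\mathcal Z_J$ to this point.
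A monotone map $g\colon V\to V$ acts on $\mathcal F(V)$ by $(g_*\Phi)(f)=\Phi(f\circ g)$, and this action is monotone in both $g$ and $\Phi$.
By \emph{pushing a coordinate to the left}, we mean passing through the maps $x\mapsto\min\{x,j\}$ on its labels for $j=2N,\dots,0$.
These are monotone self-maps of $I_N$, and consecutive ones are comparable.
\emph{Pushing to the right} is defined symmetrically.
Pushing the $i$-th coordinate to the left can only decrease $f_i$, and pushing it to the right can only increase $f_i$.

First act on $\Phi'$ by pushing the coordinates in $J$ to the left, and then the others to the right.
All maps which occur send $X'_N$ into itself.
The value $\Phi'(f_i)$ stays equal to $a$ for $i\in J$ and does not decrease for $i\notin J$, so we remain in $\mathcal Z_J$.
At the end, $\Phi'$ is the evaluation at $x^J$, and the only remaining condition on $\Phi$ is that $\Phi(f_i)=a$ for $i\in J$.

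Now act on $\Phi$ by pushing the coordinates outside $J$ to the right, and then those in $J$ to the left.
All maps which occur send $X_N$ into itself, since $J\in\K$, and they preserve the condition on $\Phi$.
At the end, $\Phi$ is also the evaluation at $x^J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
By Stong's theorem, replacing $P$ with a core changes neither the homotopy type of $P$ nor that of any $P^Q$.
So we may assume that $\id_P$ is isolated in $P^P$.
Let $Q$ be the poset obtained from the disjoint union of $P^{X_N}$ and $P^{X'_N}$ by imposing the relations $f_i|_X\leq f_i|_{X'}$.
The pushing maps in the last proof contract $X_N$ and $X_N'$, so $P^{X_N}$ and $P^{X_N'}$ are connected, and hence so is $Q$.

An element of $P^Q$ is a pair $(\Phi,\Phi')$ of monotone maps with $\Phi(f_i)\leq\Phi'(f_i)$ for all $i$.
Restriction to constant maps gives a monotone map $P^Q\to P^P\times P^P$, and $\mathcal Z$ is the preimage of the isolated point $(\id,\id)$.
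Thus $\mathcal Z$ is a union of connected components of $P^Q$.
By Proposition~\ref{prop:nerve}, it is a single component, homotopy equivalent to $\K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two cases exclude each other, since $S^2$ is not aspherical.
Suppose that (1) fails.
As $\Hom(-,H)$ turns disjoint unions into products, there is a connected graph $G_0$ such that $\Hom(G_0,H)$ has a non-aspherical component $P$.
The graph $G_0$ has an edge, because otherwise $\Hom(G_0,H)$ is a simplex.
For every $Q$, the poset $P^Q$ is a union of connected components of $\Hom(G_0,H)^Q$.
Theorem~\ref{thm:poset} and Proposition~\ref{prop:transfer} now give (2), together with the last assertion.
\end{proof}

\begin{remark}
One cannot replace the component by the whole complex in Theorem~\ref{thm:main}~(2).
If $G$ has an edge, then $\Z/5\Z$ permutes the cells of $\Hom(G,K_5)$ freely, so the Euler characteristic is divisible by $5$.
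Hence $\Hom(G,K_5)$ is never homotopy equivalent to $S^2$.
We also note that we give no procedure for deciding which of the two cases holds for an arbitrary $H$.
\end{remark}

\begin{remark}
\label{rem:structures}
Let $\mathbf A$ and $\mathbf B$ be finite relational structures with the same signature.
Define $\Hom(\mathbf A,\mathbf B)$ as the poset of maps $\eta$ from $\mathbf A$ to nonempty subsets of $\mathbf B$ such that $\eta(u_1)\times\dots\times\eta(u_r)\subseteq R^{\mathbf B}$ for every relation symbol $R$ and every $(u_1,\dots,u_r)\in R^{\mathbf A}$.
The homotopy equivalence of Proposition~\ref{prop:transfer} holds in this setting with the same proof: relate $(q_1,u_1),\dots,(q_r,u_r)$ when $u_1,\dots,u_r$ are related and $q_1,\dots,q_r$ have a common upper bound.
Therefore, for each $\mathbf B$, either all components of all $\Hom(\mathbf A,\mathbf B)$ are aspherical, or these components realize the homotopy type of every finite connected simplicial complex.
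\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
As $H$ is simple, the action on $\Hom(K_2,H)$ is free.
Let $C$ be the component containing the image of an equivariant map from $S^2$, and let $\overline C$ be its quotient.
The induced map $\R P^2\to\overline C$ sends the generator of the fundamental group to an element of order two, since its lift to $C$ is not closed.
So $\overline C$ is not aspherical by \cite[Proposition~2.45]{Hat02}, and neither is its double cover $C$.
Theorem~\ref{thm:main} shows that $H$ is universal.

An equivariant map from $S^2$ exists whenever $H$ has a subgraph $H'$ for which $\Hom(K_2,H')$ is simply connected.
Recall that $\Hom(K_2,H')$ is homotopy equivalent to the neighborhood complex of $H'$ \cite[Proposition~4.2]{BaKo06}.
This complex is simply connected if every three vertices have a common neighbor, which holds for $K_4$ and for almost all simple graphs.
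For the Kneser graph, it is $(m-2k-1)$-connected \cite{Lov78}, which settles the case $m\geq2k+2$.
If $m\leq2k+1$, then two distinct vertices of the Kneser graph have at most one common neighbor.
The graph is therefore square-free, and it falls under case (1) of Theorem~\ref{thm:main} by \cite{FKN,Mat}.
\end{proof}

\end{document}
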